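# A short proof that hyperbolic distortion detects conformality at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gumenyuk, Kourou, Moucha and Roth proved that a holomorphic self-map of the disk preserves angles at a boundary point if and only if its hyperbolic distortion tends to 1 along the radius. We give a short, self-contained proof based on one scalar differential inequality, which comes from the Schwarz lemma. Integrating the same inequality gives the companion criterion for a finite angular derivative.

## 1. Introduction

Let $d$ denote hyperbolic distance, both in the unit disk $\mathbb D$ with metric $2|dz|/(1-|z|^2)$ and in $\mathbb H=\{\operatorname{Re}\zeta>0\}$ with metric $|d\zeta|/\operatorname{Re}\zeta$. For a holomorphic self-map $f$ of either domain, put
$$
Q(z,w)=\frac{d(f(z),f(w))}{d(z,w)},\qquad D(z)=Q(z,z):=\lim_{w\to z}Q(z,w),\qquad \delta=1-D^2 .
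$$
The function $D$ is the *hyperbolic distortion*. In the disk it equals $(1-|z|^2)|f'(z)|/(1-|f(z)|^2)$. By the Schwarz–Pick lemma, $Q\le1$ and $\delta\ge0$. We write $\angle\lim$ for a non-tangential limit.

**Theorem 1** ([GKMR, Theorem 1]). *For holomorphic $\varphi:\mathbb D\to\mathbb D$ and $\sigma\in\partial\mathbb D$, the following are equivalent.*

* **(a)** $D(r\sigma)\to1$ *as* $r\to1^-$.
* **(b)** $\angle\lim_{z,w\to\sigma}Q(z,w)=1$.
* **(c)** *$\varphi$ is weakly conformal at $\sigma$: there is $\omega\in\partial\mathbb D$ such that*
$$
\angle\lim_{z\to\sigma}\varphi(z)=\omega,\qquad \angle\lim_{z\to\sigma}\arg\frac{1-\bar\omega\varphi(z)}{1-\bar\sigma z}=0 .
$$

### Previous work

Theorem 1 answered a question of Bracci, Kraus and Roth [BKR, Problem 5.2]. The only earlier proof I know is the original one.

For (a)⇒(c), that proof passes to a self-map $F$ of $\mathbb H$ and uses a nonlinear recursion to show that $F'(2^n)/|F'(2^n)|$ tends to $1$ or to $-1$. The second case needs a separate argument for the existence of the boundary value, after which the analysis is repeated for another map. Lindelöf's theorem and a lemma on isogonality finish the argument. For (b), it constructs a domain on which $F$ is univalent, studies the inverse map at the boundary, and pulls back a ray.

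The companion criterion for a finite angular derivative is Theorem 2 below. It was proved in [GKMR] using the same pulled-back ray. Its main equivalence was proved independently by Ivrii and Urbański [IU, Theorem B.1], using the geodesic curvature of the image of a radius.

### What is new

The contribution is the proof. We use the Riccati inequality
$$
\dot q\le 2\delta-(1-q^2)
$$
for the logarithmic growth rate $q$ of $\operatorname{Re}F$ along the positive axis. If $F$ is normalized at the *far* end of an interval on which $\delta$ is small, this inequality keeps $q$ near 1 on the whole interval, however long it is. That gives (b). Sending the far end to infinity produces $\omega$ and gives (c).

The proof needs no case distinction, no univalence or inverse map, and no theorem on boundary behaviour. It uses the Schwarz–Pick lemma, Montel's theorem and elementary hyperbolic geometry. Sections 2 and 3 contain the whole proof of Theorem 1. Sections 4 and 5 recover Addendum 1, Theorem 2 and Addendum 2 of [GKMR].

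Several ingredients are known. Inequality (3) is the classical second-coefficient bound for bounded functions. It can be read as a curvature estimate, in the spirit of [IU]. Inequality (2) is a form of Golusin's inequality; see [BM, Corollary 3.7]. Rescaling and normal families are also used in [GKMR]. Prescribing data at a receding endpoint is a standard device for differential equations.

## 2. The differential inequality

We use three standard facts about $\mathbb H$.

* **(H1)** $d(\zeta,\eta)\ge|\log(\operatorname{Re}\zeta/\operatorname{Re}\eta)|$ and $d(\zeta,\eta)\ge\big|\log|\zeta/\eta|\big|$, with equality for $\zeta,\eta>0$.
* **(H2)** For $0<\theta<\pi/2$ and $R>0$, the set $S_{\theta,R}=\{|\arg\zeta|\le\theta,\ |\zeta|\ge R\}$ is hyperbolically convex. On it, $d(\zeta,|\zeta|)\le d(e^{i\theta},1)$.
* **(H3)** Automorphisms act transitively on unit tangent vectors. In particular, any geodesic segment can be moved onto the positive axis.

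Let $F:\mathbb H\to\mathbb H$ be holomorphic. For $x>0$ write
$$
F(x)=u(x)+iv(x),\qquad p(x)=\frac{xF'(x)}{u(x)}=q(x)+is(x),
$$
with $u,v,q,s$ real. A dot denotes $x\,\frac{d}{dx}$. Thus $|p|=D$ and $q=\dot u/u$.

**Lemma 1.** *On the positive axis,*
$$
\dot q\le 2\delta-(1-q^2). \tag{1}
$$
*Moreover, for all $\zeta,\eta\in\mathbb H$,*
$$
\delta(\zeta)\le e^{2d(\zeta,\eta)}\,\delta(\eta). \tag{2}
$$

*Proof.* Fix $x>0$. For $w\in\mathbb D$ let $\zeta=x\frac{1+w}{1-w}=x+2xw+2xw^2+\cdots$. Then
$$
g(w)=\frac{F(\zeta)-F(x)}{F(\zeta)+\overline{F(x)}}=p\,w+\Big(p+\frac{x^2F''(x)}{u}-p^2\Big)w^2+\cdots
$$
maps $\mathbb D$ into $\mathbb D$. Since $\dot p=p+x^2F''/u-pq$, the coefficient of $w^2$ equals $\dot p-isp$. By the Schwarz lemma, $|g(w)/w|\le1$. The Schwarz–Pick inequality for $g(w)/w$ at $0$ gives
$$
|\dot p-isp|\le1-|p|^2=\delta. \tag{3}
$$
Taking real parts gives $\dot q+s^2\le\delta$. This is (1), because $s^2=1-\delta-q^2$.

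Next, $\dot\delta=-2\operatorname{Re}(\bar p\,\dot p)=-2\operatorname{Re}\big(\bar p(\dot p-isp)\big)$, so $|\dot\delta|\le2\delta$. Integration gives (2) on the positive axis, and (H3) gives it in general. ∎

**Lemma 2.** *Let $0<\kappa<1$ and $0<a<b$. If $2\delta<1-\kappa^2$ on $[a,b]$ and $p(b)=D(b)$, then $q>\kappa$ on $[a,b]$.*

*Proof.* We have $q(b)=\sqrt{1-\delta(b)}>\kappa$. If the conclusion fails, there is a largest $x\in[a,b)$ with $q(x)=\kappa$, and there $\dot q(x)\ge0$. But (1) gives $\dot q(x)\le2\delta(x)-(1-\kappa^2)<0$. ∎

**Corollary 3.** *If $\Gamma$ is the geodesic segment joining $\zeta,\eta\in\mathbb H$, then*
$$
1-Q(\zeta,\eta)^2\le2\max_\Gamma\delta .
$$

*Proof.* The case $\zeta=\eta$ is trivial. Otherwise, by (H3), we may compose $F$ on both sides with automorphisms so that $\Gamma=[a,b]\subset(0,\infty)$ and $p(b)=D(b)$. For every $\kappa\in(0,1)$ with $\kappa^2<1-2\max_\Gamma\delta$, Lemma 2 and (H1) give
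$$
d(F(a),F(b))\ge\log\frac{u(b)}{u(a)}=\int_a^b q\,\frac{dx}x\ge\kappa\,d(a,b).
$$
Hence $Q^2\ge1-2\max_\Gamma\delta$. ∎

## 3. Proof of Theorem 1

For $\omega\in\partial\mathbb D$ define $F_\omega:\mathbb H\to\mathbb H$ by
$$
F_\omega(\zeta)=\frac{\omega+\varphi(z)}{\omega-\varphi(z)},\qquad z=\sigma\,\frac{\zeta-1}{\zeta+1}.
$$
The radius $[0,\sigma)$ corresponds to $[1,\infty)$. Non-tangential approach to $\sigma$ corresponds to $\zeta\to\infty$ within a sector $|\arg\zeta|\le\theta<\pi/2$. The functions $Q,D,\delta$ of $F_\omega$ are those of $\varphi$ at the corresponding points, so **they do not depend on $\omega$**. Since
$$
\frac{1-\bar\omega\varphi(z)}{1-\bar\sigma z}=\frac{\zeta+1}{F_\omega(\zeta)+1}, \tag{4}
$$
condition (c) says that for some $\omega$,
$$
\angle\lim_{\zeta\to\infty}F_\omega(\zeta)=\infty,\qquad \angle\lim_{\zeta\to\infty}\arg\frac{F_\omega(\zeta)}{\zeta}=0. \tag{5}
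$$

Let $p_\omega,q_\omega$ be the functions $p,q$ of $F_\omega$. With $z=\sigma\frac{x-1}{x+1}$, the chain rule gives
$$
p_\omega(x)=\frac{\sigma(1-|z|^2)\varphi'(z)}{1-|\varphi(z)|^2}\cdot\frac{1-\omega\overline{\varphi(z)}}{\omega-\varphi(z)} .
$$
As a function of $\omega$, the last factor is a Möbius map of the unit circle onto itself. So for each $x$, the number $p_\omega(x)$ depends continuously on $\omega$ and equals $D(x)$ for some $\omega$.

**(a)⇒(b).** By (2) and (H2), $\sup_{S_{\theta,R}}\delta\to0$ as $R\to\infty$, for each $\theta$. Since $S_{\theta,R}$ is hyperbolically convex, Corollary 3 gives (b).

**(b)⇒(a).** Take $z=w=r\sigma$.

**(a)⇒(c).** For each $n\in\mathbb N$ choose $\omega_n$ with $p_{\omega_n}(n)=D(n)$. Let $\omega\in\partial\mathbb D$ be the limit of a subsequence of $(\omega_n)$.

Given $\kappa\in(0,1)$, choose $a$ such that $2\delta<1-\kappa^2$ on $[a,\infty)$. By Lemma 2, $q_{\omega_n}(x)>\kappa$ whenever $a\le x<n$. Passing to the limit along the subsequence gives $q_\omega(x)\ge\kappa$ for all $x\ge a$. Since $\omega$ does not depend on $\kappa$ and $|p_\omega|\le1$, the map $F=F_\omega$ satisfies
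$$
p(x)\to1\qquad(x\to\infty). \tag{6}
$$

Thus $\dot u/u\to1$, so $u\to\infty$. Also $v'/u'=s/q\to0$, so $v/u\to0$ by l'Hôpital's rule. The self-maps of $\mathbb H$
$$
G_x(\zeta)=\frac{F(x\zeta)}{u(x)}
$$
therefore satisfy $G_x(1)\to1$ and $G_x'(1)=p(x)\to1$.

By Montel's theorem, every sequence $x_j\to\infty$ has a subsequence along which $G_{x_j}$ converges locally uniformly to a self-map $G$ of $\mathbb H$. We have $G(1)=G'(1)=1$, so $G$ is the identity by the Schwarz lemma. Hence $G_x\to\mathrm{id}$ locally uniformly. In particular, for each $\theta<\pi/2$,
$$
F(xe^{it})=u(x)\big(e^{it}+o(1)\big)\quad\text{uniformly for }|t|\le\theta. \tag{7}
$$
Since $u\to\infty$, this proves (5).

**(c)⇒(a).** Let $F=F_\omega$ satisfy (5), and define $G_x$ as above. Then $G_x(1)=1+i\tan\arg F(x)\to1$, so Montel's theorem applies again. By (5), every subsequential limit $G$ has $G(\zeta)/\zeta>0$ throughout $\mathbb H$. A real-valued holomorphic function is constant, and $G(1)=1$, so $G=\mathrm{id}$. Hence $G_x\to\mathrm{id}$ locally uniformly, and $D(x)=|G_x'(1)|\to1$. ∎

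## 4. The supplementary conditions

A sequence $(z_n)$ has *bounded step* if $\sup_n d(z_n,z_{n+1})<\infty$.

**Addendum** ([GKMR, Addendum 1]). *Each of the following is equivalent to the conditions of Theorem 1.*

* **(a′)** *$D(z_n)\to1$ for some sequence of bounded step tending non-tangentially to $\sigma$.*
* **(b′)** *$Q(z_n,z_{n+1})\to1$ for some such sequence.*
* **(c′)** *$\varphi$ has an angular limit $\omega\in\partial\mathbb D$ at $\sigma$, and $\varphi'/|\varphi'|$ has an angular limit at $\sigma$. This includes the requirement that $\varphi'\ne0$ near $\sigma$ in each Stolz angle.*

*Proof.* Let $\zeta_n\in\mathbb H$ correspond to $z_n$.

**(b)⇒(b′).** Take $\zeta_n=2^n$.

**(b′)⇒(a′).** The quotient $Q(\zeta_n,\zeta_{n+1})$ is at most the maximum of $D$ on the geodesic segment joining these points. So $\delta(\eta_n)\to0$ for suitable points $\eta_n$ on these segments, and (2) gives $\delta(\zeta_n)\to0$.

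**(a′)⇒(a).** We argue as in [GKMR]. For large $x$ choose $n$ with $|\zeta_n|\le x<|\zeta_{n+1}|$. Then $n\to\infty$ as $x\to\infty$, and $d(x,\zeta_n)$ is bounded by (H1) and (H2). Now (2) gives $\delta(x)\to0$.

**(c)⇒(c′).** We showed that $G_x\to\mathrm{id}$, so $F'(xe^{it})=(1+o(1))\,u(x)/x$ uniformly for $|t|\le\theta$. Combine this with (5) and the identity
$$
\varphi'(z)=\omega\bar\sigma\,F'(\zeta)\Big(\frac{\zeta+1}{F(\zeta)+1}\Big)^2 .
$$

**(c′)⇒(c).** We have
$$
\frac{\omega-\varphi(z)}{\sigma-z}=\int_0^1\varphi'\big(z+\tau(\sigma-z)\big)\,d\tau ,
$$
as an improper integral. As $z\to\sigma$ in a Stolz angle, the argument of the integrand converges uniformly in $\tau$ to a constant. Hence the argument of (4) has an angular limit $\beta$ modulo $2\pi$. Let $z\to\sigma$ along the ray $\arg(1-\bar\sigma z)=t$. Since $\operatorname{Re}(1-\bar\omega\varphi)>0$, we get $\cos(\beta+t)\ge0$ for every $|t|<\pi/2$. This forces $\beta=0$. ∎

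## 5. The angular derivative

Let $k_w(z)=(1-\overline{\varphi(w)}\varphi(z))/(1-\bar wz)$ be the de Branges–Rovnyak kernel, so that $\langle k_w,k_z\rangle=k_w(z)$. Put
$$
\Delta(z,w)=d(z,w)-d(\varphi(z),\varphi(w)),\qquad K(z,w)=\frac{|\langle k_z,k_w\rangle|}{\|k_z\|\,\|k_w\|}.
$$

**Theorem 2** ([GKMR, Theorem 2 and Addendum 2]; for (i)⇔(iv), also [IU]). *The following are equivalent.*

* **(i)** $\displaystyle\int_0^1\big(1-D(r\sigma)\big)\frac{2\,dr}{1-r^2}<\infty$.
* **(ii)** $\angle\lim_{z,w\to\sigma}\Delta(z,w)=0$.
* **(ii′)** $\Delta(r\sigma,r'\sigma)\to0$ *as* $r,r'\to1^-$.
* **(iii)** $\angle\lim_{z,w\to\sigma}K(z,w)=1$.
* **(iii′)** $\angle\liminf_{z,w\to\sigma}K(z,w)>0$.
* **(iv)** *For some $\omega\in\partial\mathbb D$, the quotient $(\varphi(z)-\omega)/(z-\sigma)$ has a finite angular limit at $\sigma$.*

*Proof.* In the half-plane, (i) reads $\int_1^\infty(1-D)\,dx/x<\infty$, or equivalently $\int_1^\infty\delta\,dx/x<\infty$. By (4), condition (iv) says that $\zeta/F_\omega(\zeta)$ has a finite angular limit for some $\omega$.

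**(i)⇒(iv).** By (2), $\delta(x)\le e^2\int_x^{ex}\delta(y)\,dy/y\to0$. So (a) holds, and some $F=F_\omega$ satisfies (6) and (7). Choose $a\ge1$ with $q\ge0$ on $[a,\infty)$. There, (1) gives
$$
0\le1-q\le1-q^2\le2\delta-\dot q .
$$
Integrating, we obtain
$$
\log\frac{x}{u(x)}-\log\frac a{u(a)}=\int_a^x(1-q)\frac{dy}y\le2\int_a^\infty\delta\,\frac{dy}y+1 .
$$
Thus $x/u(x)$ is nondecreasing and has a finite limit $L$. By (7), $\angle\lim\zeta/F(\zeta)=L$.

The remaining implications are elementary, and the computations in them are essentially those of [GKMR].

**(iv)⇒(ii).** Let $F=F_\omega$ and $L=\angle\lim\zeta/F(\zeta)$. The Schwarz–Pick lemma and (H1) give $|F(x)|\le x|F(1)|$ for $x\ge1$, so $L\neq0$. Since $\operatorname{Re}F>0$, we have $\operatorname{Re}(e^{it}/L)\ge0$ for all $|t|<\pi/2$, so $L>0$. Consequently,
$$
d\big(F(\zeta),\zeta/L\big)=d\big(LF(\zeta)/|\zeta|,\ \zeta/|\zeta|\big)\to0
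$$
non-tangentially. Since $\zeta\mapsto\zeta/L$ is an isometry, the triangle inequality gives (ii).

**(ii)⇒(ii′) and (ii)⇒(iii)⇒(iii′).** The identity $\cosh^2\frac{d(z,w)}2=\frac{|1-\bar wz|^2}{(1-|z|^2)(1-|w|^2)}$ gives
$$
K(z,w)=\frac{\cosh\frac12d(\varphi(z),\varphi(w))}{\cosh\frac12d(z,w)},
\qquad\text{so}\qquad
e^{-\Delta/2}\le K\le\min\{1,\,2e^{-\Delta/2}\}. \tag{8}
$$
Thus (ii) implies (iii). The other two implications are trivial.

**(ii′)⇒(i) and (iii′)⇒(i).** In either case, using (8) for the second, there is $a\ge1$ such that $\sup_{b>a}\Delta(a,b)<\infty$ in half-plane coordinates. The curve $F|_{[a,b]}$ has hyperbolic length $\int_a^bD\,dx/x$, which is at least $d(F(a),F(b))$. Therefore
$$
\int_a^b(1-D)\frac{dx}x\le\Delta(a,b),
$$
and (i) follows on letting $b\to\infty$. ∎
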